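\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\title{Exact Gaps in the Activation Distribution of Nonlinear Perceptrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the gaps in the activation distribution of a sigmoid perceptron trained on noisy examples, without assuming a smooth energy landscape. For every training set size, noise level and positive weight decay, the activations missing from the ground state are exactly those excluded by a Maxwell construction. Its parameter is the mean inverse eigenvalue of the Hessian, and it obeys the cavity equation even when replica symmetry is broken. A gap opens if and only if this parameter exceeds $4608/(55\sqrt{33}-39)$. The weight within distance $r$ of a gap is then $O(r^2)$, the Hessian spectrum reaches zero, and no finite number of steps of replica symmetry breaking suffices. The proofs start from the recently established Parisi formula for the free energy.
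\end{abstract}

\section{Introduction}

A perceptron with a saturating output pays only a bounded price for a wrong answer. When its training examples conflict, it can lower its cost by giving up on some of them. Luo and Wong \cite{lw,lw2} called this \emph{sacrificial learning}. Their cavity calculation predicts that a gap separates the sacrificed activations from the satisfied ones once the local susceptibility exceeds $16.6$.

This prediction undermines its own premise. It assumes replica symmetry, and a gap makes the replica symmetric solution unstable \cite{lw,bouten,ws}. The calculation therefore does not settle whether the true ground state has a gap, or where the gap lies. Rigorous versions of it also stop short of this regime. The theorem of \cite{vil} assumes that the activation is a Lipschitz function of the cavity activation, which excludes a gap. The sharp results of \cite{ams,ms} concern landscapes that are convex near the global minimum.

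Rough landscapes are described by a Parisi formula, predicted for perceptrons in \cite{gr,mz}. At positive temperature it has now been proved \cite{oa,al,fs}. The formula gives the free energy as an optimum over a function, and does not by itself locate gaps or describe the Hessian. For soft spins, replica calculations predict gaps, depleted gap edges and soft modes \cite{khgps,fu}, in line with older stability arguments for Ising spins \cite{pp}. These are the closest precedents for the picture obtained here.

In this paper we prove that the gap is real and find its exact position. The main step is to show that the endpoint mass of the Parisi order parameter is the susceptibility of the Hessian. It follows that the threshold and the susceptibility equation of \cite{lw} are exact, whereas their equation for the weight norm fails whenever a gap is present. We also bound the weight at the gap edges and decide when the Hessian has soft modes.

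\section{The cavity equations in a rough landscape}

\subsection{Formulation}

There are $p=\lfloor\alpha N\rfloor$ independent standard Gaussian inputs $\xi^\mu\in\mathbb R^N$, and a teacher $B$ with $|B|^2=N$. The labels are $O_\mu=f(y_\mu+T\eta_\mu)$, where $y_\mu=B\cdot\xi^\mu/\sqrt N$, the $\eta_\mu$ are independent standard Gaussians, and $f(x)=(1+e^{-x})^{-1}$. A student $J$ has activations $x_\mu=J\cdot\xi^\mu/\sqrt N$ and energy
\[
E(J)=\sum_\mu\ell(O_\mu,x_\mu)+\frac\lambda2|J|^2,\qquad \ell(O,x)=\tfrac12\,[O-f(x)]^2 .
\]
We put $R=J\cdot B/N$, $q=|J|^2/N$ and $s=q-R^2$. Primes on $\ell$ denote derivatives in $x$, and the argument $O$ is usually omitted. If $\Xi$ is the matrix with rows $\xi^\mu/\sqrt N$, the Hessian is $H=\lambda+\Xi^{\top}\mathrm{diag}(\ell''_\mu)\,\Xi$. Almost surely $\|\Xi\|$ stays bounded as $N\to\infty$.

We have $|\ell'|\le1/4$ and
\begin{equation}\label{quartic}
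\ell''=f(1-f)\,[-3f^2+2(1+O)f-O].
\end{equation}
This is affine in $O$ and symmetric under $(O,f)\to(1-O,1-f)$. Its extremes are therefore attained at $O=0$, where they occur at $f=(15\pm\sqrt{33})/24$. Thus $-1/\gamma_c\le\ell''\le L$, with the sharp constants
\[
\gamma_c=\frac{4608}{55\sqrt{33}-39}=16.638\ldots,\qquad L=\frac{55\sqrt{33}+39}{4608}=0.0770\ldots
\]

As in \cite{lw}, an example with cavity activation $X$ faces the problem
\begin{equation}\label{moreau}
M_\gamma(X)=\min_x\Big[\ell(x)+\frac{(x-X)^2}{2\gamma}\Big].
\end{equation}
Minimizers satisfy $X=x+\gamma\ell'(x)$ and $1+\gamma\ell''(x)\ge0$. They increase with $X$ and have a closed graph. The values of $x$ that are never minimizers therefore form open intervals $(x_-,x_+)$ whose two ends are minimizers for a common $X=\kappa$:
\begin{equation}\label{maxwell}
x_\pm+\gamma\ell'(x_\pm)=\kappa,\qquad
\ell(x_-)+\tfrac\gamma2\ell'(x_-)^2=\ell(x_+)+\tfrac\gamma2\ell'(x_+)^2 .
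\end{equation}
We call these intervals the \emph{Maxwell gaps}. Each contains a point with $1+\gamma\ell''<0$, and every such point lies in one.

For $0<O<1$, the quartic (\ref{quartic}) has simple roots $0<f_1<f_2<1$, with $f_1<O<f_2$. So $1+\gamma\ell''$ has at most four zeros, and is negative on at most one interval on each side of $x_0=f^{-1}(O)$. The point $x_0$ is a minimizer only for $X=x_0$, where it is the unique one. Hence there is at most one gap on each side of $x_0$, and neither has $x_0$ as an edge. Apart from finitely many \emph{exceptional} $X$, the minimizer $x=x_\gamma(X)$ is unique and smooth in $X$, with
\begin{equation}\label{derivs}
M_\gamma'=\ell'(x),\qquad M_\gamma''=\frac{\ell''(x)}{1+\gamma\ell''(x)} .
\end{equation}
We set $M_0=\ell$, with minimizer $x=X$.

Take any students with $E(J)\le\min E+o(N)$. Comparison with $J=0$ bounds $q$. Along a subsequence, $R$, $q$ and the empirical law of $(O_\mu,y_\mu,x_\mu)$ therefore converge. We call the result a \emph{limiting ground state}, and write $\langle\cdot\rangle$ for the average over its law.

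\medskip\noindent\textbf{Theorem.} \emph{Let $\alpha,\lambda>0$ and $T\ge0$. Almost surely, every limiting ground state has a number $\gamma\in(0,\infty)$ with the following properties.}
\begin{itemize}
\item[(a)] \emph{For almost every $O$, the support of $x$ given $O$ is exactly the complement of the Maxwell gaps (\ref{maxwell}). Gaps occur for a positive fraction of the labels if and only if $\gamma>\gamma_c$.}
\item[(b)] \emph{The macroscopic parameters satisfy}
\begin{gather}
1-\gamma\lambda=\alpha\Big\langle\frac{\gamma\ell''}{1+\gamma\ell''}\Big\rangle,\label{sus}\\
\alpha\Big\langle\Big(\frac{\gamma\ell''}{1+\gamma\ell''}\Big)^2\Big\rangle\le1,\label{at}\\
q-R^2\ge\alpha\gamma^2\langle\ell'^2\rangle,\label{norm}
\end{gather}
\emph{and $\gamma$ is the smallest positive root of (\ref{sus}).}
\item[(c)] \emph{The eigenvalue distribution of $H$ converges to a law $\mathcal N$ on $(0,\infty)$, and $\gamma=\int\omega^{-1}\mathcal N(d\omega)$. The support of $\mathcal N$ is bounded away from zero if and only if $\gamma<\gamma_c$ and (\ref{at}) is strict.}
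\item[(d)] \emph{Suppose $\gamma>\gamma_c$. Let $\Delta(O)$ be the width of the gap on a given side of $x_0$, with $\Delta=0$ if there is none. There is a constant $C$ such that}
\begin{equation}\label{pseudo}
\big\langle\Delta^2\,\mathbf 1\{x\text{ is within }r\text{ of the gap}\}\big\rangle\le Cr^2\qquad(r>0).
\end{equation}
\emph{Moreover (\ref{norm}) is strict, and no order parameter with finitely many steps maximizes the Parisi functional (\ref{ground}).}
\end{itemize}

The rest of this section proves (b), and Section 3 proves the other parts.

\subsection{The cavity activation}\label{cav}

Fix $R$ and $s>0$. An \emph{order parameter} is a finite measure
\[
\rho=\zeta(t)\,dt+c\,\delta_s\quad\text{on }[0,s],\qquad D(t)=\rho([t,s]),
\]
where $c\ge0$ and $\zeta\ge0$ is nondecreasing and right-continuous on $[0,s)$. Replica symmetry means $\zeta=0$. Let $W$ be a Brownian motion independent of $(O,y)$, and let $\cF_t$ be generated by $(O,y)$ and by $W$ up to time $t$. Define
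\begin{equation}\label{control}
U(\rho)=\inf_v\Ex\Big[\ell\Big(Ry+W_s-\int v\,d\rho\Big)+\frac12\int v^2d\rho\Big],
\end{equation}
where $v$ is progressively measurable. We treat this control problem by the methods used for the Sherrington--Kirkpatrick model \cite{jt,ac}.

Let $\Phi(t,X)$ be the value of the problem started from $X$ at time $t$, for given $(O,y)$. It is an infimum of functions with slope at most $1/4$ in modulus and curvature at most $L$, so it obeys the same bounds. It tends uniformly to $M_c$ as $t\to s$. For $t<s$ it solves
\begin{equation}\label{pde}
\Phi_t+\tfrac12\Phi_{XX}=\tfrac12\zeta\,\Phi_X^2 .
\end{equation}
Since $\zeta$ is locally bounded, parabolic smoothing bounds all $X$-derivatives of $\Phi$ on each interval $[0,s-\delta]$. The optimal control is $u_t=\Phi_X(t,X_t)$, where
\begin{equation}\label{sde}
dX_t=-\zeta u_t\,dt+dW_t,\qquad X_0=Ry,\qquad du_t=\Phi_{XX}\,dW_t .
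\end{equation}
The bounded martingale $u$ and the process $X$ extend continuously to $t=s$. The variable $X_s$ replaces the Gaussian cavity activation of \cite{lw}.

\paragraph{Response to the noise.}
Put $\theta=\exp(-L\int_0^s\zeta)>0$. Replace $W$ by $W+h$, where the piecewise linear function $h$ first rises by $h_1$, and afterwards falls by at most $h_2<\theta h_1$ in total. The change $Z_t$ in $X_t$ is nonnegative during the first rise. While it is nonnegative, it obeys $Z'\ge-L\zeta Z+h'$. The integrating factor $\exp(L\int_0^t\zeta)$ lies in $[1,1/\theta]$, so $Z$ stays positive after the rise and
\begin{equation}\label{push}
Z_s\ge\theta h_1-h_2 .
\end{equation}
The mirror statement holds for $-h$.

In particular, given $(O,y)$ and the Brownian bridge, $X_s$ increases with $W_s$ at a rate of at least $\theta$. So $X_s$ has a bounded density given $(O,y)$. It also has full support: $X_{s-\delta}$ has full support by Girsanov's theorem, and the remaining drift is at most $\frac14\int_{s-\delta}^s\zeta$, which tends to zero with $\delta$.

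Thus $X_s$ is almost surely not exceptional. Letting $t\to s$ in the inequality $\Phi(t,X_t+z)\le\Phi(t,X_t)+u_tz+Lz^2/2$ shows that $u_s=M_c'(X_s)$. Writing $x=x_c(X_s)$, we have
\begin{equation}\label{end}
u_s=\ell'(x),\qquad x=Ry+W_s-\int u\,d\rho .
\end{equation}

\paragraph{Response to the parameters.}
Let $\psi(O,y,x)$ be smooth with compact support, and let $\tilde\rho$ be another order parameter. Replace $\ell$ by $\ell+\varepsilon\psi$ and $\rho$ by $\rho+\varepsilon(\tilde\rho-\rho)$. We claim that
\begin{equation}\label{var}
\frac{dU}{d\varepsilon}\Big|_{0^+}=\Ex\,\psi(O,y,x)-\frac12\int\Ex u_t^2\;d(\tilde\rho-\rho).
\end{equation}
Let $\Phi^\varepsilon$ be the new value function, and let $X^\varepsilon$ be driven by $W$ with drift $-\zeta(\Phi_X+\Phi^\varepsilon_X)/2$. Subtracting the two equations (\ref{pde}) and applying It\^o's formula gives
\[
U^\varepsilon-U=\Ex\,(\Phi^\varepsilon-\Phi)(s,X_s^\varepsilon)-\frac\varepsilon2\int_0^s(\tilde\zeta-\zeta)\,\Ex\,\Phi_X^\varepsilon(t,X_t^\varepsilon)^2\,dt .
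\]
The terminal difference is $O(\varepsilon)$ uniformly. The same identity from other starting points then shows that $\Phi^\varepsilon-\Phi=O(\varepsilon)$ uniformly. On $[0,s-\delta]$ this difference has curvature bounded above, so its slope tends uniformly to zero. Gronwall's inequality and the integrability of $\zeta$ give $X^\varepsilon\to X$ uniformly on $[0,s]$.

For $c>0$, bound the terminal difference from both sides by inserting the minimizer of each problem (\ref{moreau}) into the other. Both minimizers tend to $x$, because $X_s$ is not exceptional. The difference divided by $\varepsilon$ therefore tends to $\psi-(\tilde c-c)u_s^2/2$. For $c=0$ the same limit follows by Taylor expansion. Dominated convergence proves (\ref{var}).

\subsection{The ground state}

We use the following form of the Parisi formula. Let $\phi_\mu$ be independent copies of a random function $\phi$, uniformly bounded and uniformly Lipschitz. Let $g^\mu\in\mathbb R^N$ be standard Gaussian vectors, independent of each other and of the $\phi_\mu$. With $dw$ the uniform probability on the unit sphere,
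\begin{multline}\label{parisi}
\lim_{N\to\infty}\frac1N\Ex\log\int e^{\sum_{\mu\le p}\phi_\mu(g^\mu\cdot w)}dw
=\inf_m\Big\{\frac12\int_0^1\Big(\frac1{\int_t^1m}-\frac1{1-t}\Big)dt\\
+\alpha\sup_v\Ex\Big[\phi\Big(W_1+\int_0^1mv\,dt\Big)-\frac12\int_0^1mv^2dt\Big]\Big\}.
\end{multline}
Here $m:[0,1]\to[0,1]$ is nondecreasing, and the adapted control $v$ may depend on $\phi$. The normalization is that of \cite{oa}, where $\phi$ is not random. The case of random $\phi$ is due to Fu and Sohn \cite{fs}; we take its scope from the account in \cite[Section 1.2]{cm}. This is the only result on spin glass free energies that we import.

Now fix a limiting ground state. Since $\|H\|$ is bounded and $E(J)\le\min E+o(N)$, the gradient is small:
\begin{equation}\label{grad}
|\lambda J+\Xi^{\top}\ell'|^2=o(N).
\end{equation}
Its scalar product with $J-RB$ gives
\begin{equation}\label{virial}
\lambda s=-\alpha\,\langle\ell'(x)(x-Ry)\rangle .
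\end{equation}
The passage to the limit is allowed because $\ell'$ and the empirical second moments are bounded.

We have $s>0$. Otherwise $\ell'_\mu$ could be replaced in (\ref{grad}) by $\ell'(O_\mu,Ry_\mu)$, which is independent of the input components orthogonal to $B$. The orthogonal part of $\Xi^{\top}\ell'$ then has squared norm $N\alpha\Ex\ell'(O,Ry)^2+o(N)$, locally uniformly in $R$. This expectation must vanish, and (\ref{grad}) forces $R=0$. But $\ell'(O,0)\ne0$ almost surely, a contradiction. By (\ref{virial}), $\ell'$ is not identically zero in the limiting law, so also $\langle\ell\rangle>0$.

Let $e$ be the limit of $N^{-1}\min\sum_\mu\ell(O_\mu,x_\mu)$ at fixed $R$ and $s$. We show that
\begin{equation}\label{ground}
e=\max_\rho P(\rho),\qquad P(\rho)=\alpha U(\rho)-\frac12\int_0^s\frac{dt}{D(t)},
\end{equation}
which is the form predicted in \cite{mz}. The passage to zero temperature follows the pattern of \cite{ac,cs}.

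Apply (\ref{parisi}) in the space orthogonal to $B$, with $\phi(z)=-\beta\ell(O,Ry+\sqrt s\,z)$, and divide by $-\beta$. The substitution $\zeta(t)=\beta m(t/s)$ gives
\begin{equation}\label{beta}
e_\beta=\sup_{c=0,\ \zeta\le\beta}\Big\{\alpha U(\rho)-\frac12\int_0^s\Big(\frac1{D(t)}-\frac1{\beta(s-t)}\Big)dt\Big\},
\end{equation}
in which the integrand is nonnegative. The total loss is $O(N)$-Lipschitz on the unit sphere, and a cap of radius $\delta$ has measure at least $(\delta/C)^N$. Hence the mean of the constrained minimum converges, and $e=\lim_{\beta\to\infty}e_\beta$.

The bounded differences inequality makes this convergence almost sure. By Lipschitz continuity in $(R,\sqrt s)$, it holds for all $R$ and $s$ at once. The same is true for the losses $\ell+\varepsilon\psi$, with rational $\varepsilon$ and a countable dense family of $\psi$. At our ground state, $e=\alpha\langle\ell\rangle>0$.

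\paragraph{Lower bound.}
Given $\rho$ with $c>0$, let $\rho_\beta$ have density $\min(\zeta,\beta)$ before time $s-c/\beta$ and density $\beta$ afterwards. Any control for $\rho_\beta$ yields a control for $\rho$ with the same endpoint. Multiply it by $\min(\zeta,\beta)/\zeta$ on the first interval, and move its average over the last interval to the atom. Jensen's inequality shows that the cost does not rise, so $U(\rho_\beta)\ge U(\rho)$. The integrand in (\ref{beta}) is at most $1/c$ and tends to $1/D$. Therefore $e\ge P(\rho)$. The case $c=0$ follows by letting $c\downarrow0$. This bound also holds for the perturbed losses.

\paragraph{Attainment.}
Take $\rho_\beta$ within $1/\beta$ of the supremum in (\ref{beta}). On $[s-\tau,s]$, use the constant control that would bring $Ry+W_{s-\tau}$ to $f^{-1}(O)$. Since $D(s-\tau)\ge\tau D(0)/s$, this gives
\[
U\le \frac{L\tau}2+\frac{C}{\tau D(0)} .
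\]
If the masses of $\rho_\beta$ were unbounded, we would get $e\le0$. So a subsequence converges weakly, and its limit $\rho$ is again an order parameter. The optimal control for $\rho$ is bounded and continuous. Using it for $\rho_\beta$ gives $\limsup U(\rho_\beta)\le U(\rho)$. With Fatou's lemma for the integral we obtain $e\le P(\rho)$, which proves (\ref{ground}).

\paragraph{The limiting law.}
From now on $\rho$ is any maximizer. Use the ground state as a trial student for the loss $\ell+\varepsilon\psi$. This gives
\[
P(\rho;\ell+\varepsilon\psi)\le e(\ell+\varepsilon\psi)\le P(\rho;\ell)+\varepsilon\alpha\langle\psi\rangle .
\]
Applying (\ref{var}) to $\pm\psi$ yields
\begin{equation}\label{law}
\langle\psi\rangle=\Ex\,\psi\big(O,y,x_c(X_s)\big).
\end{equation}
It remains to identify $c$.

\subsection{Macroscopic parameters}

Define
\[
g(t)=\alpha\Ex u_t^2-\int_0^t\frac{dt'}{D(t')^2},\qquad \Gamma(t)=\int_t^sg(t')\,dt' .
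\]
By (\ref{var}), the derivative of $P$ in a direction $\sigma$ is $-\frac12\int g\,d\sigma$. We use three directions. The direction $\delta_s$ gives $g(s)\ge0$, by monotone convergence in the second term of $P$. In particular $g$ is finite and continuous on $[0,s]$. The direction $\mathbf 1_{[t,s)}dt'$ gives $\Gamma(t)\ge0$. The direction $-\rho$ gives
\[
0\ge\int g\,d\rho=c\,g(s)+\int_{[0,s)}\Gamma\,d\zeta ,
\]
where $d\zeta$ includes an atom $\zeta(0)$ at the origin. Hence
\begin{equation}\label{opt}
\int g\,d\rho=0,\qquad c\,g(s)=0,\qquad \Gamma=g=0\ \text{ on the support of }d\zeta\text{ in }[0,s).
\end{equation}
Here $g$ vanishes at an interior support point because $\Gamma$ has a minimum there. If $0$ is a support point, minimality gives $g(0)\le0$, while $g(0)=\alpha\Ex u_0^2\ge0$.

Let $k(t)=\Ex\Phi_{XX}(t,X_t)$. For $t<s$, equations (\ref{pde}) and (\ref{sde}) give
\[
k'=\zeta\,\Ex\Phi_{XX}^2,\qquad g'=\alpha\Ex\Phi_{XX}^2-D^{-2},\qquad (1/D)'=\zeta D^{-2}.
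\]
The function $1/D-\alpha k+\zeta g$ therefore has differential $g\,d\zeta$, which is zero. To find its constant value, integrate over $[0,s]$. By (\ref{opt}), Fubini's theorem and the martingale property,
\[
\int_0^s\zeta g=0,\qquad \int_0^sk=\Ex[u_sW_s],\qquad
\int_0^s\frac{dt}D=\alpha\int\Ex u_t^2\,d\rho=\alpha\Ex\Big[u_s\int u\,d\rho\Big].
\]
By (\ref{end}), the integral is $-\alpha\Ex[\ell'(x)(x-Ry)]$. By (\ref{law}) and (\ref{virial}), this equals $\lambda s$. So the constant is $\lambda$.

Now average over $[t,s]$, with $\tau=s-t$. Since $\int_t^s\zeta g=\zeta(t)\Gamma(t)$ by (\ref{opt}), we obtain the sum rule
\begin{equation}\label{sum}
\frac1\tau\int_t^s\frac{dt'}{D}-\frac\alpha\tau\,\Ex\big[(u_s-u_t)(W_s-W_t)\big]+\frac{\zeta(t)\Gamma(t)}\tau=\lambda .
\end{equation}
The expectation equals $\int_t^sk\le L\tau$, and the third term is nonnegative. Thus $1/D(t)\le\lambda+\alpha L$ for all $t<s$. It follows that $c>0$, and hence $g(s)=0$.

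We now define $\gamma=c$. The equation $g(s)=0$ reads
\begin{equation}\label{qeq}
\alpha\langle\ell'^2\rangle=\int_0^s\frac{dt}{D(t)^2}\le\frac{s}{\gamma^2}.
\end{equation}
This is (\ref{norm}), with equality exactly when $\zeta=0$.

The third term of (\ref{sum}) tends to zero along some sequence $t\to s$. If the support of $d\zeta$ accumulates at $s$, take the sequence in the support. Otherwise $\zeta$ is bounded, and $\Gamma(t)/\tau\to g(s)=0$.

\subsection{Stability condition}

The second term of (\ref{sum}) needs care, because $M_\gamma'$ jumps at each gap and the jump could contribute to its limit. We show that it does not.

Put $V(\tau)=\Ex(u_s-u_{s-\tau})^2$, a nondecreasing function. Since $g(s)=0$ and $D\ge\gamma$, we have $g(s-\tau)\le\tau/\gamma^2-\alpha V(\tau)$. The condition $\Gamma\ge0$ then gives $\alpha\int_0^\tau V\le\tau^2/(2\gamma^2)$. Consequently
\begin{equation}\label{V}
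V(\tau)\le\frac{2\tau}{\alpha\gamma^2}\quad(\tau\le s/2),\qquad
\liminf_{\tau\to0}\frac{V(\tau)}\tau\le\frac1{\alpha\gamma^2}.
\end{equation}

For $t=s-\tau$, let $G_\tau=(W_s-W_t)/\sqrt\tau$ and $Y=X_t-u_t\int_t^s\zeta$. Then
\[
X_s-Y=\sqrt\tau\,G_\tau-\int_t^s\zeta(t')(u_{t'}-u_t)\,dt' .
\]
The last integral has $L^2$ norm at most $\sqrt{V(\tau)}\int_t^s\zeta=o(\sqrt\tau)$. Almost surely $M_\gamma$ is smooth near $X_s$. Taylor expansion therefore gives, with an error that vanishes in probability,
\[
Z_\tau:=\frac{u_s-u_t}{\sqrt\tau}=b_\tau+a_\tau G_\tau+o(1),\qquad
a_\tau=M_\gamma''(Y),\quad b_\tau=\frac{M_\gamma'(Y)-u_t}{\sqrt\tau}.
\]
We set both derivatives to zero at exceptional $Y$.

The pair $(a_\tau,b_\tau)$ is $\cF_t$-measurable, so it is independent of $G_\tau$. We have $a_\tau\to M_\gamma''(X_s)$, and $Z_\tau$ is bounded in $L^2$, so $b_\tau$ is tight. Every sequence $\tau\to0$ thus has a subsequence along which $(Z_\tau,G_\tau)$ converges in law to $(b+aG,G)$. Here $G$ is a standard Gaussian independent of $(a,b)$, and $a$ has the law of $M_\gamma''(X_s)$.

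Fatou's lemma gives $\Ex a^2+\Ex b^2\le\liminf V(\tau)/\tau$ along that subsequence. Choosing a sequence that realizes the lower limit in (\ref{V}), and using (\ref{derivs}), proves (\ref{at}). The products $Z_\tau G_\tau$ are bounded in $L^{3/2}$, so $\Ex[Z_\tau G_\tau]\to\Ex a$. The sum rule becomes $1/\gamma-\alpha\Ex M_\gamma''(X_s)=\lambda$, which is (\ref{sus}).

Finally, define
\begin{equation}\label{z}
z(m)=\lambda-\frac1m+\alpha\Big\langle\frac{\ell''}{1+m\ell''}\Big\rangle,
\quad\text{so that}\quad
m^2z'(m)=1-\alpha\Big\langle\Big(\frac{m\ell''}{1+m\ell''}\Big)^2\Big\rangle .
\end{equation}
Almost surely $1+\gamma\ell''>0$ and $\ell''\ne0$. The last average is therefore strictly increasing on $(0,\gamma]$, and (\ref{at}) gives $z'>0$ on $(0,\gamma)$. By dominated convergence, $z$ increases on this interval from $-\infty$ to $z(\gamma)=0$. So $\gamma$ is the smallest positive root of (\ref{sus}), and it does not depend on the choice of maximizer. This proves (b).

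\section{The activation distribution}

By (\ref{law}), the activation is $x_\gamma(X_s)$, and $X_s$ has a density and full support given the label. The support of the activation is thus the closure of the range of $x_\gamma$, which is the complement of the Maxwell gaps. A label has a gap precisely when $\min_x\ell''<-1/\gamma$. The labels have full support in $[0,1]$, so this happens with positive probability precisely when $\gamma>\gamma_c$. This proves (a). Both sides of every gap carry positive weight, so sacrificed and satisfied examples both form positive fractions of the training set.

Part (b) gives explicit regions of the phase diagram, valid at every noise level. If $\gamma\le\gamma_c$, then (\ref{sus}) implies $1-\gamma_c\lambda\le\alpha\gamma_cL/(1+\gamma_cL)$. In the other direction, (\ref{sus}), (\ref{at}) and the Cauchy--Schwarz inequality give $\gamma\lambda\le1+\sqrt\alpha$. Since $1+1/(\gamma_cL)>1.78$,
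\[
\alpha<1.78\,(1-\gamma_c\lambda)\ \Longrightarrow\ \text{gaps},\qquad\quad
\gamma_c\lambda\ge1+\sqrt\alpha\ \Longrightarrow\ \text{no gaps}.
\]

\paragraph{The gap edges.}
Suppose $\gamma>\gamma_c$. Consider the labels with a gap on the chosen side of $x_0$, and let $\kappa(O)$ be as in (\ref{maxwell}). Put $\pi_t=\Pb(X_s>\kappa\mid\cF_t)$. Activations on opposite sides of the gap differ by at least $\Delta$, so $\mathrm{Var}(x\mid\cF_t)\ge\Delta^2\pi_t(1-\pi_t)$. By (\ref{end}), $x$ differs from an $\cF_t$-measurable variable by
\[
W_s-W_t-\int_{[t,s]}(u_{t'}-u_t)\,d\rho(t').
\]
Hence (\ref{V}) gives
\begin{equation}\label{late}
\Ex\big[\Delta^2\min(\pi_t,1-\pi_t)\big]\le C(s-t)\qquad(s/2\le t<s).
\end{equation}
Few examples are thus undecided at late times. We show that an example ending near an edge could have been sent to either side at little cost.

For small $r$, let $K$ be the largest integer with $4^{K+1}r^2\le s/2$. For $0\le j\le K$, let $I_j=[s-4^{j+1}r^2,\,s-4^jr^2]$, and write the increment of $W$ on $I_j$ as $\sqrt3\,2^jr\,G_j$. The $G_j$ are independent standard Gaussians. There is a largest $j$ with $|G_j|\ge j$, since $j=0$ qualifies. Let $A_{n,\sigma}$ be the event that this index is $n$, that $G_n$ has sign $\sigma$, and that $|X_s-\kappa|\le r$.

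Suppose $j:=2n+1\le K$, and let $t=s-4^{j+1}r^2$. Define two shifts $h^\pm$ of $W$, linear on $I_j$ and $I_n$ and constant elsewhere. They change $G_n$ by $-\sigma n$, and they change the earlier increment $G_j$ by $\pm d_n$, where
\[
d_n=\frac{\sqrt3\,n2^n+2}{\theta\sqrt3\,2^{j}} .
\]
By (\ref{push}), $h^+$ raises $X_s$ by at least $2r$, and $h^-$ lowers it by at least $2r$. On $A_{n,\sigma}$ they therefore put $X_s$ above and below $\kappa$ respectively. Apply the Cameron--Martin formula conditionally on $\cF_t$. It shows that both $\pi_t$ and $1-\pi_t$ are at least
\[
\Ex\Big[\mathbf 1_{A_{n,\sigma}}\exp\Big(n|G_n|-\frac{n^2}2-d_n|G_j|-\frac{d_n^2}2\Big)\,\Big|\,\cF_t\Big].
\]
On $A_{n,\sigma}$ we have $|G_n|\ge n$ and $|G_j|<j$. Also $jd_n$ is bounded in $n$. The exponential is thus at least $e^{n^2/2}/C$, and (\ref{late}) yields
\[
\Ex\big[\Delta^2\mathbf 1_{A_{n,\sigma}}\big]\le C\,e^{-n^2/2}\,16^n\,r^2 .
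\]
This is summable in $n$. The remaining events, with $2n+1>K$, have total probability at most $\sum_{2n+1>K}2e^{-n^2/2}$. That is $o(r^2)$, since $K$ grows like $\log_2(1/r)$. As $\Delta\le\gamma/2$, we conclude that
\begin{equation}\label{edge}
\Ex\big[\Delta^2\,\mathbf 1\{|X_s-\kappa|\le r\}\big]\le Cr^2 .
\end{equation}
Since $|X_s-\kappa|\le(1+\gamma L)|x-x_\pm|$, this proves (\ref{pseudo}) for small $r$. Enlarging $C$ covers all $r$. A Gaussian cavity activation would give a weight of order $r$ instead.

Suppose now that $\zeta$ were bounded. Then $X$ has bounded drift, so the law $\mathbb Q$ of the driftless process has a density in $L^3$ with respect to the law $\Pb$ of $X$. Fix a small $\Delta_0>0$, and let $A=\{\Delta>\Delta_0,\ |X_s-\kappa|\le r\}$. For small $r$, H\"older's inequality gives
\[
r/C\le\mathbb Q(A)\le C\,\Pb(A)^{2/3}.
\]
So $\Pb(A)$ is at least of order $r^{3/2}$, contradicting (\ref{edge}). Every maximizer therefore has unbounded $\zeta$, and none has finitely many steps. In particular (\ref{qeq}) is strict, which completes (d). Infinite-step breaking at zero temperature was proved for the Sherrington--Kirkpatrick model in \cite{acz}, by a different argument.

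\paragraph{The Hessian.}
We use the theorem of Silverstein and Bai \cite{sb}. Let $\Lambda$ be deterministic real diagonal matrices whose empirical laws tend to the law of $\ell''$. Then the spectrum of $\lambda+\Xi^{\top}\Lambda\Xi$ tends to a law $\mathcal N$. For $\mathrm{Im}\,w>0$, its Stieltjes transform $m(w)=\int(\omega-w)^{-1}\mathcal N(d\omega)$ is the unique solution of $z(m)=w$ with $\mathrm{Im}\,m>0$, where $z$ is defined in (\ref{z}).

The same limit holds for $H$, although its weights $\ell''_\mu$ depend on $\Xi$. Indeed, for bounded $\Lambda$ and $\|\Xi\|\le C$, the quantity $N^{-1}\mathrm{tr}(\lambda+\Xi^{\top}\Lambda\Xi-w)^{-1}$ is an $O(1/N)$-Lipschitz function of the Gaussian inputs. As in \cite{gz}, a Lipschitz extension of it deviates from its mean by $\delta$ with probability at most $4e^{-\delta^2N^2/C}$. The matrices $\Lambda$ have a $\delta$-net of size $(C/\delta)^p$ in operator norm. A union bound makes the concentration uniform in $\Lambda$, so $\Lambda$ may depend on the data.

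At each $m\in(0,\gamma)$, the function $z$ is analytic and $z'(m)>0$. Its local inverse preserves the upper half plane, so by uniqueness it is the Stieltjes transform. The transform thus continues analytically, with real values, across $(-\infty,0)$, and $\mathcal N$ has no mass there. Letting $w\uparrow0$ and using monotone convergence gives
\[
\int\frac{\mathcal N(d\omega)}{\omega}=\gamma .
\]
If $\gamma<\gamma_c$ and (\ref{at}) is strict, the same argument applies at $m=\gamma$. The support of $\mathcal N$ then avoids zero.

Conversely, suppose the support avoids zero. Then $m(w)$ is analytic at $0$, with $m(0)=\gamma$ and $m'(0)>0$. Its inverse continues $z$ analytically across $\gamma$, with real values on the real axis and a positive derivative at $\gamma$. If $\gamma<\gamma_c$, this says that (\ref{at}) is strict. In all cases, the identity
\[
\Big\langle\frac{\ell''}{1+m\ell''}\Big\rangle=\frac1m-\frac1{m^2}\Big\langle\frac1{\ell''+1/m}\Big\rangle
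\]
and Stieltjes inversion show that the law of $\ell''$ has no mass near $-1/\gamma$.

This is impossible when $\gamma\ge\gamma_c$. The minimum of (\ref{quartic}) over $f\in[O,1]$ moves continuously from $-1/\gamma_c$ at $O=0$ to $0$ at $O=1$. For some $O_*$ it equals $-1/\gamma$, and is attained at a point $x_*>f^{-1}(O_*)$. Put $X_*=x_*+\gamma\ell'(x_*)>x_*$. For $(O_*,X_*)$, the function minimized in (\ref{moreau}) is decreasing to the left of $f^{-1}(O_*)$ and strictly convex to the right of it. So $x_*$ is its unique minimizer, and nearby pairs $(O,X)$ have minimizers near $x_*$. Since $(O,X_s)$ has full support in $[0,1]\times\mathbb R$, the law of $\ell''$ charges every neighborhood of $-1/\gamma$. This proves (c) and completes the proof of the theorem.

\section{Conclusion}

Sacrificial learning survives replica symmetry breaking. The gaps are the Maxwell gaps of \cite{lw}, evaluated at the true susceptibility of the ground state. Roughness of the landscape makes the cavity activation non-Gaussian and depletes the gap edges. The jump in the activation then contributes nothing to the susceptibility equation, and the smooth part of the Almeida--Thouless condition always holds. Every gapped ground state also has soft modes, which are forced by the labels whose gap is just closing.

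The results concern Gaussian inputs and states within $o(N)$ of the lowest energy. They do not describe the higher minima in which gradient descent may stop. We have not shown that the optimal pair $(R,q)$ is unique, so the theorem is stated for every limit point. The estimate (\ref{pseudo}) is an upper bound, and we have not proved the matching lower bound suggested by soft spin models \cite{fu}.

\end{document}
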